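\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Gu}{\widehat{G}}
\newcommand{\Gt}{\widehat{G}_{\mathrm{temp}}}
\newcommand{\Gb}{\widehat{G}_{\mathrm{bad}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bad}{\mathrm{bad}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\tr}{tr}
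\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{A short proof of the Sauvageot density principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Sauvageot density principle using approximate units in the group $C^*$-algebra and one compactness argument. No Paley--Wiener theorem is needed, and the proof applies directly to products of reductive groups over local fields of any characteristic.
\end{abstract}

\maketitle

\section{Introduction}

The density principle of Sauvageot \cite{Sau97} says that a Riemann integrable function on the tempered dual of a reductive group can be enclosed, on the whole unitary dual, between two traces of test functions whose Plancherel integrals are arbitrarily close.
It is the local ingredient of the limit multiplicity theorems in \cite{Shi12}, \cite{FLM15} and \cite{ABB17}.
Shin made several corrections to the original argument \cite[Appendix A]{Shi12}, and Nelson and Venkatesh found a gap in it \cite[p.~159]{NV21}.
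The gap was closed by Takanashi \cite{Tak25}, whose proof is the only complete one known to us.
We give a simpler proof of his Theorem 7.2; see Theorem \ref{thm:main}.

Sauvageot and Takanashi, developing a method of Delorme \cite{Del86}, construct test functions with prescribed traces near one infinitesimal character and then glue them.
This takes the trace Paley--Wiener theorems \cite{BDK86}, \cite{CD90}, a uniformly bounded expansion of irreducible characters in standard ones, multipliers, a covering lemma and, in \cite{Tak25}, a Stone--Weierstrass theorem for modules.
None of these is used below.
We use the Langlands classification, Harish-Chandra's results on the discrete series and the Plancherel measure, and, for one boundedness statement, Bernstein's description of the center.

Our starting point is that no trace has to be prescribed.
A closed subset of the unitary dual is the hull of an ideal of $C^*(G)$, and an approximate unit of that ideal gives sharp majorants for the subset (Proposition \ref{prop:closed}).
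The same device gives a series of nonnegative traces which has finite Plancherel integral and diverges at every non-tempered or singular representation (Lemma \ref{lem:series}).
A limit of characters of such representations always contains another such representation (Proposition \ref{prop:limit}).
Hence, as in Dini's theorem, the series diverges uniformly on bounded sets of them, and a partial sum is the majorant we need.

Several of the tools are borrowed.
Limits of irreducible unitary characters were studied by Fell \cite{Fel60}, Mili\v{c}i\'c \cite{Mil73} and Tadi\'c \cite{Tad88}; Proposition \ref{prop:limit}(1) and Corollary \ref{cor:continuity} are essentially known from their work.
The use of Hermitian symmetry near a regular tempered point appears in the proof of \cite[Lemma 7.14]{Tak25}.
Cutting off by approximate units is standard for $C^*$-algebras \cite{Dix77}, and marking a null set by a divergent series is F.~Riesz's device in integration theory.
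The last section records the usual application to convergence of measures.

\subsection{Notation and assumptions}\label{subsec:notation}

Let $G=\prod_v \mathbb{G}_v(F_v)$ be a finite product, where $\mathbb{G}_v$ is a connected reductive group over a local field $F_v$.
Complex groups are regarded as real groups.
Fix a Haar measure, a minimal Levi subgroup $M_0$, and a maximal compact subgroup $K$ in good position relative to $M_0$.
Parabolic subgroups $P=MN$ always have $M\supset M_0$, so they are finite in number and $G=PK$.
The following objects are formed factor by factor.
\begin{itemize}
\item $A_M$ is the maximal split torus in the center of $M$, and $W(G,M)=N_G(M)/M$.
\item $\fa_M^*=X^*(M)\otimes_\Z\R$. An element $\lambda\in\fa^*_{M,\C}$ defines an unramified character $\chi_\lambda$ of $M$, and we write $\delta_\lambda=\delta\otimes\chi_\lambda$.
\item $i_P^G$ is normalized induction. It preserves finite length.
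\end{itemize}

Let $\cH$ be the convolution algebra of left and right $K$-finite functions in $C_c^\infty(G)$, with the involution $f^*(x)=\overline{f(x^{-1})}$.
Admissible representations are identified with their spaces of $K$-finite vectors.
Their subrepresentations are then their $\cH$-submodules, and $\cH$ acts by operators of finite rank.
By Burnside's theorem, the map
\begin{equation}\label{eq:burnside}
\cH\longrightarrow \bigoplus_{i=1}^r \tau_i\otimes\tau_i^\vee,\qquad f\longmapsto(\tau_i(f))_i
\end{equation}
is onto if $\tau_1,\dots,\tau_r$ are irreducible, admissible and pairwise inequivalent.

The unitary dual $\Gu$ consists of the irreducible admissible representations that have an invariant inner product.
With the Fell topology it is the spectrum of the separable $C^*$-algebra $C^*(G)$, in which $\cH$ is dense.
In particular $\Gu$ is second countable, and $\pi\mapsto\norm{\pi(f)}$ is lower semicontinuous \cite[3.3.2, 3.3.4]{Dix77}.
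The tempered representations are those weakly contained in $L^2(G)$ \cite{CHH88}, so they form a closed subset $\Gt$.
For $h,f\in\cH$ and $\pi\in\Gu$, put
\[
\widehat h(\pi)=\tr\pi(h),\qquad
q_f(\pi)=\widehat{f^**f}(\pi)=\norm{\pi(f)}_{\mathrm{HS}}^2 .
\]

\section{The data of unitary representations}

This section collects the classical facts on which the proof rests.

\subsection{Definition}

\begin{definition}
A \emph{datum} of $\pi\in\Gu$ is a triple $(P,\delta,\lambda)$ such that
\begin{itemize}
\item $P=MN$ is a parabolic subgroup, and $\delta$ is an irreducible unitary representation of $M$, square integrable modulo the center;
\item $\lambda\in\fa^*_{M,\C}$, and $\re\lambda$ lies in the closed positive chamber of $P$;
\item $\pi$ is a quotient of $i_P^G(\delta_\lambda)$.
\end{itemize}
We call $\delta_\lambda$ \emph{regular} if $w\delta_\lambda\not\cong\delta_\lambda$ for all $w\neq1$ in $W(G,M)$.
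\end{definition}

\begin{theorem}[Harish-Chandra, Langlands]\label{thm:langlands}
Every $\pi\in\Gu$ has a datum $(P,\delta,\lambda)$. For any datum of $\pi$, the following hold.
\begin{enumerate}
\item The $G$-conjugacy class of $(M,\delta_\lambda)$ depends only on $\pi$.
\item $\pi$ is tempered if and only if $\re\lambda=0$.
\item $w\delta_\lambda\cong\delta_{-\bar\lambda}$ for some $w\in W(G,M)$.
\item If $\re\lambda=0$ and $\delta_\lambda$ is regular, then $i_P^G(\delta_\lambda)$ is irreducible.
\end{enumerate}
\end{theorem}

\begin{proof}
We indicate how this follows from the usual statements, which apply to each factor.
Every irreducible tempered representation is a summand of a representation unitarily induced from a discrete series, and the inducing pair is unique up to conjugacy (\cite{Lan89}, \cite[Proposition III.4.1]{Wal03}).
Let $P_1=M_1N_1\supset P$ be the parabolic subgroup whose open chamber contains $\nu=\re\lambda$. Then
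\[
i_P^G(\delta_\lambda)=\bigoplus_\sigma i_{P_1}^G(\sigma_\nu),
\]
where $\sigma$ runs over the irreducible summands of $i^{M_1}_{P\cap M_1}(\delta_{i\im\lambda})$.
So the irreducible quotients of $i_P^G(\delta_\lambda)$ are the Langlands quotients $J(P_1,\sigma,\nu)$.
The existence of a datum, (1) and (2) now follow from the Langlands classification (\cite{Lan89}, \cite[IV.4, XI.2]{BW00}, \cite{Kon03}).
The Hermitian dual of $J(P_1,\sigma,\nu)$ is $J(\overline{P}_1,\sigma,-\nu)$, which belongs to the pair $(M,\delta_{-\bar\lambda})$.
A unitary representation is its own Hermitian dual, so (1) gives (3).
For (4), see \cite[\S38]{HC76} and \cite[Proposition IV.2.2]{Wal03}.
\end{proof}

\begin{definition}
A representation $\pi\in\Gu$ with datum $(P,\delta,\lambda)$ is \emph{good} if $\re\lambda=0$ and $\delta_\lambda$ is regular. Otherwise it is \emph{bad}.
We write $\Gb$ for the set of bad representations and $\one_\bad$ for its characteristic function.
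\end{definition}

\subsection{Bounded sets}

Let $z_1,\dots,z_d$ generate the center of the enveloping algebra of the archimedean part of $G$, with $d=0$ if there is no such part.
Each $z_j$ acts on $\pi\in\Gu$ by a scalar $\pi(z_j)$, and on $\cH$ by differentiation, with $\pi(z_jf)=\pi(z_j)\pi(f)$.

\begin{definition}
A subset of $\Gu$ is \emph{bounded} if, for some $f\in\cH$ and $R>0$, it is contained in
\[
B(f,R)=\Bigl\{\pi\in\Gu \Bigm| \pi(f)\ne0,\ \sum_j\abs{\pi(z_j)}^2\le R\Bigr\}.
\]
\end{definition}

\begin{lemma}\label{lem:quasicompact}
Let $Q\subset\Gu$ be quasi-compact. Then there is $f\in\cH$ with $\norm{\pi(f)}\ge1$ for all $\pi\in Q$, and $Q$ is bounded.
\end{lemma}

\begin{proof}
The open sets $\{\pi\mid\norm{\pi(g)}>1\}$, $g\in\cH$, cover $\Gu$.
Choose $g_1,\dots,g_k$ whose sets cover $Q$, and take $f=\sum_i g_i^**g_i$.
For $\pi\in Q$ we then have $\abs{\pi(z_j)}\le\norm{\pi(z_jf)}\le\norm{z_jf}_{L^1}$.
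\end{proof}

\begin{lemma}\label{lem:finiteness}
Every bounded sequence in $\Gu$ has a subsequence $(\pi_n)$ with data $(P,\delta,\lambda_n)$, where $P$ and $\delta$ are fixed and $\lambda_n$ converges.
\end{lemma}

\begin{proof}
We may treat one factor at a time and assume that $P$ is fixed.

Suppose that the field is $\R$.
Normalize the discrete series $\delta_n$ in the datum of $\pi_n$ to be trivial on the identity component of $A_M$.
The infinitesimal character of $\pi_n$ is the Weyl orbit of $(\Lambda_n,\lambda_n)$, where $\Lambda_n$ is that of $\delta_n$.
The invariant polynomials corresponding to $z_1,\dots,z_d$ define a proper map, so $\Lambda_n$ and $\lambda_n$ are bounded.
By Harish-Chandra's classification \cite{HC66}, only finitely many normalized discrete series have infinitesimal character in a bounded set.

Suppose that the field is non-archimedean.
There is an open normal subgroup $J$ of $K$ with $\pi_n^J\neq0$ for all $n$, and then $\delta_n^{J\cap M}\ne0$.
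Up to unitary unramified twist, only finitely many discrete series of $M$ have this property \cite[Th\'eor\`eme VIII.1.2]{Wal03}.
So we may take $\delta_n=\delta$, and we may reduce $\im\lambda_n$ modulo a lattice.
It remains to bound $\re\lambda_n$ (compare \cite{Tad88}).
If $(L,\rho)$ is the cuspidal support of $\delta$, then $(L,\rho_{\lambda_n})$ is that of $\pi_n$.
Let $e_J\in\cH$ be the idempotent of $J$.
Each element $z$ of the Bernstein center satisfies $\abs{\pi_n(z)}\le\norm{z*e_J}_{L^1}$, because $\pi_n$ is unitary.
As functions of the unramified twist of $\rho$, these elements give all the regular functions on the torus of unramified characters of $L$ that are invariant under a certain finite group \cite[2.13]{Ber84}.
The coordinates of the torus are integral over these invariants, so they are bounded at the points $\chi_{\lambda_n}$.
Thus $\re\lambda_n$ is bounded.
\end{proof}

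\section{Limits of unitary characters}

\begin{proposition}\label{prop:limit}
Every bounded sequence in $\Gu$ has a subsequence $(\pi_n)$ with the following properties.
\begin{enumerate}
\item There are $\tau_1,\dots,\tau_r\in\Gu$, with $r\ge1$, such that
\[
\lim_{n\to\infty}\widehat h(\pi_n)=\sum_{i=1}^r\widehat h(\tau_i)\qquad\text{for all }h\in\cH .
\]
\item Suppose that every $\tau_i$ is good, or that all $\pi_n$ are tempered and some $\tau_i$ is good. Then $r=1$, and $\pi_n$ is good for all large $n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take data $(P,\delta,\lambda_n)$ with $\lambda_n\to\lambda$, as in Lemma \ref{lem:finiteness}.
In the compact picture, all the representations $I_\xi=i_P^G(\delta_\xi)$ act on one inner product space $V$, on which $K$ acts unitarily and independently of $\xi$.
For $h\in\cH$, the operator $I_\xi(h)$ is a matrix on a fixed finite sum of $K$-isotypic subspaces, it is zero on the others, and it is continuous in $\xi$.

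(1) Let $E_n$ be the orthogonal projection of $V$ whose kernel is the kernel of the quotient map $I_{\lambda_n}\to\pi_n$.
It preserves each of the countably many finite-dimensional $K$-isotypic subspaces.
By a diagonal argument, we may assume that $E_n$ converges on each of them to an orthogonal projection $E$.
All $\pi_n$ contain a $K$-type from one finite set, so $E\ne0$.
The identity $E_nI_{\lambda_n}(h)(1-E_n)=0$ passes to the limit, so $\ker E$ is a subrepresentation of $I_\lambda$.
Let $\tau_1,\dots,\tau_r$ be the composition factors of $\tau=I_\lambda/\ker E$.
The operators $\pi_n(h)$ and $\tau(h)$ are represented by $E_nI_{\lambda_n}(h)E_n$ and $EI_\lambda(h)E$, and the former matrices converge to the latter.
Taking traces gives the formula in (1).

We check that $\tau_i$ is unitary.
For $g\in\cH$, the eigenvalues of $\pi_n(g^**g)$ are nonnegative. Hence so are those of $\tau(g^**g)$ and of $\tau_i(g^**g)$.
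The form $(g,g')\mapsto\tr\tau_i(g'^**g)$ on $\cH$ is therefore positive semidefinite, and it is invariant under left translation.
By \eqref{eq:burnside} it descends to an invariant inner product on $\tau_i\otimes\tau_i^\vee$, which is a direct sum of copies of $\tau_i$.

(2) If all $\pi_n$ are tempered, then $\re\lambda=0$, so $\tau$ is semisimple.
Thus under either hypothesis $\tau$ has a good irreducible quotient.
The chamber is closed, so $(P,\delta,\lambda)$ is a datum of this quotient.
By Theorem \ref{thm:langlands}, $\re\lambda=0$, the representation $\delta_\lambda$ is regular, and $I_\lambda$ is irreducible. In particular $r=1$.

For $w\ne1$, the characters of $w\delta_\lambda$ and $\delta_{-\bar\lambda}=\delta_\lambda$ are different.
By continuity of characters, for all large $n$ we have
\begin{equation}\label{eq:noweyl}
w\delta_{\lambda_n}\not\cong\delta_{-\bar\lambda_n}\qquad\text{for all }w\ne1 .
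\end{equation}
Theorem \ref{thm:langlands}(3) then forces $\delta_{\lambda_n}\cong\delta_{-\bar\lambda_n}$, and comparing central characters gives $\re\lambda_n=0$.
Now \eqref{eq:noweyl} says that $\delta_{\lambda_n}$ is regular, so $\pi_n$ is good.
\end{proof}

\begin{remark}
A limit of bad representations can have good constituents.
For $p$-adic $\mathrm{PGL}_2$, the characters of the complementary series tend to the sum of the Steinberg character, which is good, and the trivial character, which is bad.
One bad constituent will be enough.
\end{remark}

\begin{corollary}\label{cor:continuity}
The set $\Gb\cap\Gt$ is closed. For $h\in\cH$, the restriction of $\widehat h$ to $\Gt$ is continuous at every good point.
\end{corollary}

\begin{proof}
Let $\pi_n\to\pi$ in $\Gt$, with $\pi$ good.
It suffices to find a subsequence of good representations along which $\widehat h(\pi_n)\to\widehat h(\pi)$.
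The sequence together with $\pi$ is quasi-compact, hence bounded, so we may pass to a subsequence as in Proposition \ref{prop:limit}.
If $\pi$ were not one of the $\tau_i$, then \eqref{eq:burnside} would give $f\in\cH$ with $\pi(f)\ne0$ and $\tau_i(f)=0$ for all $i$.
Then $\norm{\pi_n(f)}^2\le q_f(\pi_n)\to0$, contrary to lower semicontinuity.
So $\pi$ is one of the $\tau_i$, and Proposition \ref{prop:limit}(2) applies.
\end{proof}

\section{The Plancherel measure and majorants}

Let $\mu$ be the Plancherel measure on $\Gu$.
For $h\in\cH$, the function $\widehat h$ is $\mu$-integrable and $\mu(\widehat h)=h(1)$.
By Harish-Chandra's theorem (\cite{HC76}, \cite[Th\'eor\`eme VIII.1.1]{Wal03}), $\mu$ is a countable sum of images of absolutely continuous measures on the spaces $i\fa_M^*$ under the almost everywhere defined maps $\lambda\mapsto i_P^G(\delta_\lambda)$.

\begin{lemma}\label{lem:null}
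We have $\mu(\Gb)=0$.
\end{lemma}

\begin{proof}
Fix $(M,\delta)$ and $w\ne1$ in $W(G,M)$.
If $\lambda,\lambda'\in i\fa_M^*$ both satisfy $w\delta_\lambda\cong\delta_\lambda$, then $(w-1)(\lambda-\lambda')$ lies in the discrete group of those $\xi$ for which $\chi_\xi$ is trivial on $A_M$.
Since $M$ is the centralizer of $A_M$, the element $w$ acts nontrivially on $\fa_M^*$.
So these $\lambda$ lie in a countable union of proper affine subspaces.
\end{proof}

\begin{definition}
For any function $\psi\colon\Gu\to[0,\infty)$, put
\[
p(\psi)=\inf\{\mu(\widehat h)\mid h\in\cH,\ \widehat h\ge\psi\text{ on }\Gu\}\in[0,\infty].
\]
The functional $p$ is monotone, subadditive and positively homogeneous.
\end{definition}

\subsection{Majorants of closed sets}

\begin{lemma}\label{lem:cutoff}
Let $Z\subset\Gu$ be closed. There is a sequence $(a_m)_{m\ge1}$ in $\cH$ such that
\begin{enumerate}
\item $\norm{\pi(a_m)}\le2$ for all $\pi\in\Gu$;
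\item $\norm{\pi(a_m)}\le1/m$ for $\pi\in Z$;
\item $\pi(a_m)\to1$ strongly for $\pi\notin Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
The closed ideal $\mathcal{J}=\bigcap_{\pi\in Z}\ker\pi$ of $C^*(G)$ is separable, so it has an approximate unit $(u_m)_{m\ge1}$ with $\norm{u_m}\le1$ \cite[1.7.2]{Dix77}.
For $\pi\in Z$ we have $\pi(u_m)=0$.
For $\pi\notin Z$ we have $\pi(\mathcal{J})\ne0$, by the definition of the topology.
As $\pi$ is irreducible, the ranges of the operators in $\pi(\mathcal{J})$ span a dense subspace, and so $\pi(u_m)\to1$ strongly.
Choose $a_m\in\cH$ with $\norm{a_m-u_m}\le1/m$.
\end{proof}

\begin{proposition}\label{prop:closed}
If $Z\subset\Gu$ is closed and $f\in\cH$, then $p(\one_Zq_f)\le\mu(\one_Zq_f)$.
\end{proposition}

\begin{proof}
Put $g_m=f-a_m*f$, so that $\pi(g_m)=(1-\pi(a_m))\pi(f)$.
Then $q_{g_m}\le9q_f$, and $q_{g_m}\ge(1-1/m)^2\,\one_Zq_f$.
Since $\pi(f)$ has finite rank, $q_{g_m}\to\one_Zq_f$ at every point.
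By dominated convergence,
\[
p(\one_Zq_f)\le\lim_{m\to\infty}(1-1/m)^{-2}\mu(q_{g_m})=\mu(\one_Zq_f).\qedhere
\]
\end{proof}

\subsection{Majorants of the bad set}

\begin{lemma}\label{lem:series}
There is a sequence $(g_m)$ in $\cH$ such that $\sum_m\mu(q_{g_m})\le1$ and $\sum_mq_{g_m}(\pi)=\infty$ for every $\pi\in\Gb$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:cutoff} to the closed sets $\Gb\cap\Gt$ and $\Gt$, and call the resulting sequences $(a_m)$ and $(b_m)$.
The operator $1-\pi(a_m)+\pi(b_m)$ has norm at most $5$.
It tends strongly to $0$ if $\pi$ is good, and to $1$ if $\pi$ is bad, whether tempered or not.
So for $f\in\cH$, the functions $f_m=f-a_m*f+b_m*f$ satisfy
\[
q_{f_m}\le25q_f,\qquad q_{f_m}\to\one_\bad\, q_f\quad\text{at every point}.
\]
By Lemma \ref{lem:null} and dominated convergence, $\mu(q_{f_m})\to0$.
Given $k\ge1$, we can therefore pass to a subsequence with $\sum_m\mu(q_{f_m})\le2^{-k}$.
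The series $\sum_mq_{f_m}(\pi)$ diverges at every bad $\pi$ with $\pi(f)\ne0$.

Do this for each $k$, taking for $f$ the $k$-th term of a sequence in $\cH$ that is dense in $C^*(G)$, and merge all the subsequences into one sequence.
\end{proof}

\begin{proposition}\label{prop:bad}
For every $f\in\cH$ we have $p(\one_\bad\, q_f)=0$.
\end{proposition}

\begin{proof}
Let $s_n=\sum_{m\le n}q_{g_m}$, with $(g_m)$ as in Lemma \ref{lem:series}, and fix $\epsilon,R>0$.
We claim that, for some $n$,
\[
q_f\le\epsilon s_n\qquad\text{on }B(f,R)\cap\Gb .
\]
If not, there are $\pi_n\in B(f,R)\cap\Gb$ with $\epsilon s_n(\pi_n)<q_f(\pi_n)$.
Pass to a subsequence as in Proposition \ref{prop:limit}.
No $\pi_n$ is good, so some $\tau_i$ is bad, say $\tau_1$.
For each fixed $m$, we have $s_m\le s_n$ when $n\ge m$. Hence, along the subsequence,
\[
\epsilon s_m(\tau_1)\le\epsilon\sum_is_m(\tau_i)=\lim_n\epsilon s_m(\pi_n)\le\lim_nq_f(\pi_n)=\sum_iq_f(\tau_i).
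\]
The right side is finite and independent of $m$, whereas $s_m(\tau_1)\to\infty$. This proves the claim.

Outside $B(f,R)$ we have $q_f\le R^{-1}\sum_jq_{z_jf}$, because $q_{z_jf}(\pi)=\abs{\pi(z_j)}^2q_f(\pi)$.
So $\one_\bad\, q_f\le\epsilon s_n+R^{-1}\sum_jq_{z_jf}$ on all of $\Gu$, and
\[
p(\one_\bad\, q_f)\le\epsilon+R^{-1}\sum_j\mu(q_{z_jf}).
\]
Let $\epsilon\to0$ and $R\to\infty$.
\end{proof}

\section{The Sauvageot density principle}

We can now prove the principle.
The statement in \cite[Theorem 7.2]{Tak25} is the case of the following theorem in which the fields have characteristic $0$ and $\phi$ is a Borel function on $\Gt$, extended by zero.

\begin{theorem}[cf.\ {\cite[Th\'eor\`eme 7.3]{Sau97}}]\label{thm:main}
Let $\phi\colon\Gu\to\C$ be a bounded function that vanishes outside a quasi-compact set.
Assume that the restriction of $\phi$ to $\Gt$ is continuous at $\mu$-almost every point.
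Then for every $\epsilon>0$ there are $h_1,h_2\in\cH\subset C_c^\infty(G)$ such that
\[
\abs{\phi-\widehat{h_1}}\le\widehat{h_2}\quad\text{on }\Gu,\qquad\mu(\widehat{h_2})<\epsilon .
\]
\end{theorem}

\begin{proof}
Splitting the real and imaginary parts of $\phi$ into positive and negative parts, we may assume that $\phi\ge0$.
By Lemma \ref{lem:quasicompact} there is $f\in\cH$ with $\phi\le q$, where $q=q_f$.
Let $\psi$ be either $\phi$ or $q-\phi$.
Then $0\le\psi\le q$.
By Corollary \ref{cor:continuity} and Lemma \ref{lem:null}, the restrictions of $\psi$ and $q$ to $\Gt$ are continuous almost everywhere; in particular $\psi$ is $\mu$-measurable.
We show that
\begin{equation}\label{eq:upper}
p(\psi)\le\mu(\psi).
\end{equation}

Fix $k\ge1$. For $1\le j\le k$, let $Z_j$ be the closure of
\[
\{\pi\in\Gt\mid\psi(\pi)\ge (j/k)\,q(\pi)\},
\]
and put $u=k^{-1}\sum_{j=1}^k\one_{Z_j}q$.
We have $\psi\le u+q/k$ on $\Gt$, and every non-tempered representation is bad. Hence
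\[
\psi\le u+q/k+\one_\bad\, q\qquad\text{on }\Gu .
\]
At a point $\pi\in\Gt$ where the restrictions of $\psi$ and $q$ are continuous, $\pi\in Z_j$ implies $\psi(\pi)\ge(j/k)q(\pi)$.
So $u\le\psi$ almost everywhere.
Propositions \ref{prop:closed} and \ref{prop:bad} now give
\[
p(\psi)\le\mu(u)+\mu(q)/k\le\mu(\psi)+\mu(q)/k,
\]
and \eqref{eq:upper} follows on letting $k\to\infty$.

By \eqref{eq:upper} there are $h_1,h'\in\cH$ with
\[
\widehat{h_1}\ge\phi,\qquad\widehat{h'}\ge q-\phi,\qquad\mu(\widehat{h_1})+\mu(\widehat{h'})<\mu(q)+\epsilon .
\]
Put $h_2=h_1+h'-f^**f$.
Then $0\le\widehat{h_1}-\phi\le\widehat{h_1}+\widehat{h'}-q=\widehat{h_2}$ on $\Gu$, and $\mu(\widehat{h_2})<\epsilon$.
\end{proof}

\begin{corollary}\label{cor:negligible}
Let $B$ be a subset of a quasi-compact subset of $\Gu$, and assume that the closure of $B\cap\Gt$ is $\mu$-null.
For every $\epsilon>0$ there is $h\in\cH$ with $\widehat h\ge0$ on $\Gu$, $\widehat h\ge1$ on $B$, and $\mu(\widehat h)<\epsilon$.
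\end{corollary}

\begin{proof}
Apply \eqref{eq:upper} to $\psi=\phi=\one_B$.
\end{proof}

\begin{remark}
It is standard that the unitary representations whose infinitesimal characters (cuspidal supports, at the non-archimedean factors) lie in a given compact set form a relatively quasi-compact set; see \cite[\S2]{FLM15}.
So the support condition in Theorem \ref{thm:main} may equally be phrased in terms of infinitesimal characters.
Taking for $B$ the bad representations in such a set, Corollary \ref{cor:negligible} also recovers the auxiliary result \cite[Th\'eor\`eme 5.4]{Sau97}, \cite[Theorem 7.1]{Tak25}.
\end{remark}

\begin{remark}
Only two properties of $\mu$ were used: every $\widehat h$ is integrable, and $\Gb$ is null.
Theorem \ref{thm:main} therefore holds for every positive Borel measure on $\Gu$ with these two properties.
\end{remark}

\section{Application}

The principle is usually applied through the following consequence.

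\begin{corollary}[cf.\ {\cite[Proposition 1.3]{Sau97}}]
Let $(\mu_n)$ be positive Borel measures on $\Gu$.
Assume that for each $h\in\cH$ the function $\widehat h$ is $\mu_n$-integrable and $\mu_n(\widehat h)\to h(1)$.
Then $\mu_n(\phi)\to\mu(\phi)$ for every Borel function $\phi$ as in Theorem \ref{thm:main}.
\end{corollary}

\begin{proof}
With $h_1,h_2$ as in Theorem \ref{thm:main},
\[
\abs{\mu_n(\phi)-\mu(\phi)}\le\abs{\mu_n(\widehat{h_1})-\mu(\widehat{h_1})}+\mu_n(\widehat{h_2})+\mu(\widehat{h_2}).
\]
The right side tends to $2\mu(\widehat{h_2})<2\epsilon$, and $\epsilon$ is arbitrary.
\end{proof}

\end{document}
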